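# Four Hops Suffice: The Hop–Memory Tradeoff for Routing in Doubling Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahalon, Le, Milenković and Solomon showed how to navigate sparse low-hop spanners. They deduced a 2-hop routing scheme for doubling metrics with stretch $1+\epsilon$ and $O(\log^2 n)$ bits per vertex. The best bound known for any constant number of hops is $O(\log^2 n/\log\log n)$. We show that four hops suffice for the optimal $O(\log n)$ bits. With $k\ge7$ hops, the same memory is attainable on a spanner of optimal size $O(n\alpha_k(n))$. We also prove that two hops require $\Omega(\log^2 n)$ bits and three hops require $\Omega(\log^2 n/\log\log n)$ bits, even on the real line and for any stretch. This determines the memory requirement, up to constant factors, for every hop bound $k\ge 2$.

## 1. Introduction

### Model

We use the labeled fixed-port model of [KLMS22, Section 5.1]. Let $X$ be an $n$-point metric space with distance $|uv|$.

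1. The designer chooses an undirected graph $H$ on $X$, the *overlay*, and a forwarding rule.
2. An adversary numbers the edges at each vertex $w$ by *ports* $1,\dots,\deg w$.
3. The designer gives each vertex a *table* and a *label*.

The source of a packet receives the label of its destination. Each vertex on the route uses its table and the packet's header to choose a port and rewrite the header. The *memory* of a scheme is the maximum length of a table or label. The scheme has *stretch* $t$ if the route from $u$ to $v$ always has length at most $t|uv|$. Logarithms are binary, and $n$ exceeds a suitable absolute constant.

### Previous results

Fix $\epsilon>0$ and the doubling dimension $d$.

- Kahalon, Le, Milenković and Solomon [KLMS22, Theorem 1.2] gave a centralized data structure that reports $k$-hop $(1+\epsilon)$-paths in a spanner with $O(n\alpha_k(n))$ edges. Here $\alpha_k$ is the inverse Ackermann hierarchy: $\alpha_2\approx\log$, $\alpha_3\approx\log\log$, $\alpha_4\approx\log^*$, and so on. This size is optimal for every constant $k$ [LMS22].
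- Their Theorem 1.3 gives a routing scheme for $k=2$ with $O(\log^2 n)$ bits. They asked whether a sublogarithmic number of hops allows $o(\log^2 n)$ bits.
- Le, Milenković, Solomon and Than [LMST26] answered this with 3 hops and $O(\log^2 n/\log\log n)$ bits. To our knowledge this is the best bound known for $o(\log n)$ hops. Their matching lower bound concerns stretch 1 in general tree metrics, which need not be doubling.
- Schemes with $O(\log n)$ bits are known [GR08, CCL+24]. They use bounded-degree overlays and therefore need $\Omega(\log n)$ hops.

### New results

**Theorem 1.** Let $X$ have doubling dimension at most $d$, where $d\ge1$, and let $0<\epsilon\le1/2$. There are routing schemes with stretch $1+\epsilon$ whose tables, labels and headers have $\epsilon^{-O(d)}\log n$ bits, with each of the following parameters:

- **(a)** 4 hops and $\epsilon^{-O(d)}n^{1+\delta}$ overlay edges, for any fixed $\delta>0$ (the hidden constants then depend on $\delta$);
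- **(b)** 5 hops and $\epsilon^{-O(d)}n\log\log n$ overlay edges;
- **(c)** $k$ hops and $\epsilon^{-O(d)}n\alpha_k(n)$ overlay edges, for any $k\ge7$.

For $k\ge7$, part (c) turns the centralized navigation theorem of [KLMS22] into a local routing scheme with optimal memory, with the same bounds on hops, stretch and size.

**Theorem 2.** There is an absolute constant $c>0$ such that, for every $t\ge1$, some $n$-point subset of the real line has the following property. Every routing scheme on it with stretch $t$ needs memory at least

- $c\log^2 n$ if it uses at most 2 hops;
- $c\log^2 n/\log\log n$ if it uses at most 3 hops.

This holds for arbitrarily dense overlays and unbounded headers.

Labels must be distinct, so $\Omega(\log n)$ bits are always necessary. For fixed $\epsilon$ and $d$, the worst-case memory is therefore as follows.

| Hops | Memory | Upper bound | Lower bound |
|---|---|---|---|
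| 2 | $\Theta(\log^2 n)$ | [KLMS22] | **Theorem 2** |
| 3 | $\Theta(\log^2 n/\log\log n)$ | [LMST26] | **Theorem 2** |
| $\ge4$ | $\Theta(\log n)$ | **Theorem 1** | trivial |

We do not optimize preprocessing time or treat fault tolerance. We leave open whether (a) is possible with a near-linear overlay.

### Ideas

A hub cannot remember its ports to polynomially many other hubs. It can, however, send a packet through port $p+i$ and let the vertex behind that port remember the way to hub $i$. We give each hub so many interchangeable neighbours that any numbering places many of them on consecutive ports. Reading routing information from other vertices en route is familiar from name-independent routing [ABLP90, AGM04].

This leaves $O(\log\log n)$ scales. We control degrees so that the lengths of the stored port numbers form a geometric series.

The lower bounds count port numberings, as in [FG02]. The main difficulty is to rule out the use of other vertices' tables when only three hops are available.

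## 2. Reduction to linear orders

The next lemma provides locality-sensitive orderings [CHJ20, FL22] together with labels that select the right order. It combines known ideas: dumbbell trees [ADMSS95, BFN19, KLMS22] and heavy-path labels [AGKR04]. A related selection scheme appears in [CCL+24].

**Lemma 3.** There are $\tau=\epsilon^{-O(d)}$ linear orders on $X$ and labels of $O(\tau\log n)$ bits with the following property. From the labels of $u\ne v$ one can find an order in which $u<v$ and every increasing path from $u$ to $v$ with at most 7 hops has length at most $(1+8\epsilon)|uv|$.

*Proof.* Put $s=8/\epsilon$. For each integer $i$, let $N_i\subseteq X$ be a maximal set with pairwise distances greater than $2^i$. A *dumbbell of scale $i$* is a pair $p,p'\in N_i$ with $s2^i\le|pp'|\le4s2^i$.

Two dumbbells of the same scale conflict if an endpoint of one is within $4\cdot2^i$ of an endpoint of the other. By the packing bound in doubling metrics, each has $s^{O(d)}$ conflicts. Colour them properly with $s^{O(d)}$ colours. Group all dumbbells by colour and by scale modulo $\lceil\log(4s+4)\rceil$. This gives $\epsilon^{-O(d)}$ classes.

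For each class, build a laminar family. Start from the singletons and proceed by increasing scale. For an endpoint $p$ at scale $i$, let $A_p$ be the union of all singletons and sets of earlier scales that meet the ball of radius $2^i$ about $p$. For each dumbbell add $A_p$, $A_{p'}$ and $A_p\cup A_{p'}$.

Inductively, earlier sets have diameter at most $2^i$. Thus $A_p$ lies within distance $2^{i+1}$ of $p$, and the new sets have diameter at most $(4s+4)2^i$, which maintains the induction. The sets $A_p$ of one scale are disjoint. An earlier set that meets $A_p$ is contained in it, by laminarity. So the family remains laminar.

Refine the family to a binary tree with leaf set $X$. Call a node *separated* if the leaf sets $A,A'$ of its children both have diameter at most $\epsilon\operatorname{dist}(A,A')$. Every node $A_p\cup A_{p'}$ is separated, since $4\le\epsilon(s-4)$.

Given $u\ne v$, choose $i$ with $1.5s2^i\le|uv|<3s2^i$. The points of $N_i$ nearest to $u$ and $v$ form a dumbbell. Hence the lowest common ancestor of $u,v$ is separated in some tree.

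In every tree put the child with more leaves on the right, breaking ties arbitrarily. Take the leaf order and its reverse. If the lowest common ancestor of $u,v$ is separated, an increasing path from $u$ to $v$ has one hop of length at most $(1+2\epsilon)|uv|$. Its other hops have length at most $\epsilon|uv|$. This gives the stretch bound.

It remains to recognize such a tree. Number the left children hanging from each maximal path of right edges in decreasing order of size. A leaf stores its rank and the numbers of the left children on its root path. For each of these it also stores one bit saying whether the parent is separated. There are at most $\log n$ numbers, and their product is at most $n$, so this takes $O(\log n)$ bits. If $u$ is left of $v$, the first entry of $u$ after the common prefix of their sequences belongs to the left child of their lowest common ancestor. It supplies the required bit. ∎

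We also use the rounding argument of Beck and Fiala [BF81].

**Lemma 4.** Let points have weights in $[0,1]$, and consider a family of sets in which each point occurs at most $\tau$ times. There is a set $S$ of points of positive weight such that, for every $A$ in the family, $|S\cap A|$ differs from the weight of $A$ by at most $\tau$.

*Proof.* If $f>0$ weights are fractional, fewer than $f$ sets contain more than $\tau$ fractional weights. Move the fractional weights in a direction that preserves the sums over those sets, until one weight becomes integral. Repeat. The sum over a set changes only after it has at most $\tau$ fractional weights. ∎

## 3. Routing along linear orders

Put $B=\lceil\log\log n\rceil$.

**Proposition 5.** Fix an integer $q\ge8$, and let $\tau\ge2$ orders on $X'\subseteq X$ be given. Given an order in which $u<v$, one can route from $u$ to $v$ along an increasing path, using memory $O_q(\tau^{q+2}\log n)$, headers of $O(\log n)$ bits, and either

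- 4 hops and $O_q(\tau^{q+1}|X'|n^{2/q})$ edges, or
- 5 hops and $O_q(\tau^{q+1}|X'|B)$ edges.

The routing guarantees persist if, before ports are numbered, each point of $X'$ receives up to $4\tau B$ extra edges to points of $X$.

The rest of this section proves the proposition.

### Levels and agents

Define
$$\mu_0=q+\lceil\log\tau\rceil,\qquad \mu_{j+1}=\mu_j+\lfloor\mu_j/q\rfloor,\qquad m_j=2^{\mu_j},\qquad R=4m_0^q .$$
The *levels* are the indices $j\ge0$ with $4m_j^q\le n$. Let $J$ be their number. Since $\mu_{j+1}\ge(1+\frac1{2q})\mu_j$,
$$J\le3qB,\qquad \sum_{j<J}\mu_j\le3\log n. \tag{1}$$
Since $m_{j+1}^q\le m_j^{q+1}$, every $\Delta\in[R,n]$ has a level $j$ with
$$4m_j^q\le\Delta<4m_j^{q+1}. \tag{2}$$

At level $j$, cut each order, starting from its beginning, into *cells* of length $m_j$, *groups* of length $m_j^{q-3}$, and *blocks* of length $m_j^q$. The last interval of each kind may be incomplete.

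We choose disjoint sets $S_0,\dots,S_{J-1}$ such that, in every order, each level-$j$ cell contains at most $11\tau$ points of $S_j$, and each complete one contains at least $4\tau$. Suppose $S_0,\dots,S_{j-1}$ are chosen. They occupy at most a fraction $\sum_i11\tau/m_i\le22\tau/m_0<1/2$ of any complete level-$j$ cell. Give each remaining point weight $10\tau/m_j$ and apply Lemma 4 to the level-$j$ cells.

Each point lies in $\tau$ cells of a given level. By Hall's theorem, we can therefore give every complete level-$j$ cell four of its points from $S_j$, without using any point twice. Call these *agents* the cell's **collector**, **selector**, **relay** and **exit**. A point has at most one such role over all orders and levels.

### The overlay

Set $\rho(w)=\max(R,m_j)$ for $w\in S_j$, and $\rho(w)=R$ for all other points. In every order, join $w$ to each later point $v$ at rank difference less than $\rho(w)$. We call this a *short edge from $w$ to $v$*. A point receives at most $\tau R$ short edges from points with $\rho=R$, and at most $22\tau^2$ further ones from each $S_j$.

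Now fix an order and a level, write $m=m_j$, and number the blocks from 0. For each nonempty block $a\ge1$, let $y_a$ be the exit of the last cell of block $a-1$. Join $y_a$ to every point of block $a$.

For every $a\ge0$ such that block $a+4$ is nonempty, add the following edges.

- Join every relay of block $a+2$ to every existing $y_{a+i}$ with $4\le i\le4m$.
- *Four-hop version.* For each group $G$ in block $a$, take the selector of the first cell after $G$. Join it to all points of $G$ and to all relays of block $a+2$.
- *Five-hop version.* Take the collector of the first cell of block $a+1$ and the selector of its second cell. Join the collector to all points of block $a$ and to the selector. Join the selector to all relays of block $a+2$.

Put
$$K=2\tau R+24\tau^2J+4\tau B=O_q(\tau^{q+1}B).$$
There are at most $K|X'|$ short edges. Each order and level contributes $O(|X'|m^2)$ further edges in the four-hop version and $O(|X'|)$ in the five-hop version. Summing gives the stated sizes.

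A point outside $\bigcup_j S_j$ has degree at most $K$, including the permitted extra edges. A point of $S_j$ has at most $5m_j^q$ edges due to its role as an agent, and at most $K+\tau m_j$ others. Consequently,
$$\text{a port number at }w\text{ takes }O_q(\log\rho(w)+\log B)\text{ bits}. \tag{3}$$

### Assigning relays

Now let the adversary number the ports. Block $a+2$ has $m^{q-1}$ relays, shared by at most $m^3$ selectors. Process these selectors in turn, and assign each a list of $4m$ unused relays. At most $4m^4$ relays are ever used, so at least $m^{q-1}/2$ are always available.

If $m\le K$, choose the list arbitrarily. The selector stores its $4m$ ports explicitly, in $O_q(K\log K)$ bits.

If $m>K$, the number of the selector's ports that do not lead to an available relay of this block is at most
$$m^{q-3}+K+\tau m+4m^4<2m^{q-3}.$$
The other ports thus form at most $2m^{q-3}$ runs of consecutive numbers. One run has length at least $m^2/4\ge4m$. Take the relays behind the first $4m$ ports of that run. The selector stores only the first port number.

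In both cases, the $i$-th relay on the list stores its port to $y_{a+i}$, provided $i\ge4$ and this exit exists. A collector stores its port to its selector.

### Tables, labels and forwarding

Besides its data as an agent, the table of $u$ contains:

- its ranks, $\rho(u)$, and the index of the set $S_j$ containing it, if any;
- for each order and each level $j$ with $\rho(u)<4m_j^{q+1}$, its port to the selector or collector serving it, if there is one.

The label of $v$ contains:

- its ranks;
- for each order and level, the port to $v$ from the exit serving its block, if there is one;
- for each order and each short edge from $w$ to $v$, the rank difference and the port at $w$.

By (3), an entry associated with level $j$, or with a short edge from $S_j$, takes $O_q(\mu_j+\log B)$ bits. By (1), these entries total $O_q(\tau^2\log n)$ bits. The remaining data take $O_q(\tau R\log n+K\log K)$ bits. This proves the memory bound.

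To route, $u$ computes the rank difference $\Delta$. If $\Delta<\rho(u)$, it reads the direct port from the label of $v$.

Otherwise it chooses a level $j$ satisfying (2). If $u$ is in block $a$, then $v$ is in block $a+i$ for some $4\le i\le4m_j$. Since $\rho(u)\le\Delta<4m_j^{q+1}$, the first port is in the table of $u$. The header carries $i$, the port from $y_{a+i}$ to $v$, and a hop counter. The route is
$$u\to(\text{collector}\to)\ \text{selector}\to i\text{-th relay}\to y_{a+i}\to v,$$
and it is increasing. ∎

## 4. Proof of Theorem 1

Apply Lemma 3 with $\epsilon/8$. Parts (a) and (b) follow from Proposition 5, with $q=\max(8,\lceil2/\delta\rceil)$ and $q=8$ respectively.

For (c), cut every order into intervals of length $B$. There is a set $S$ of $O(\tau n/B)$ points that meets every complete interval. If $B\le2\tau$, take $S=X$. Otherwise apply Lemma 4 with weights $2\tau/B$.

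A *gap* is a maximal interval of an order that avoids $S$. It has fewer than $2B$ points. The overlay has three parts:

1. The five-hop overlay of Proposition 5 on $S$, with $q=8$. It has $O(\tau^{10}n)$ edges.
2. Edges from every point of a gap to the at most two points of $S$ bounding that gap.
3. On each gap $G$, a $(1+\epsilon)$-spanner with hop-diameter $k$ and at most $\epsilon^{-O(d)}|G|\alpha_k(n)$ edges. It exists by [KLMS22, Theorem 1.2], since $G$ has doubling dimension at most $2d$.

The total size is $\epsilon^{-O(d)}n\alpha_k(n)$. A point of $S$ receives at most $4\tau B$ extra edges, as Proposition 5 permits.

Points outside $S$ have degree $O(\tau B)$. Each can therefore store the entire port sequence of a spanner path to every point with which it shares a gap. This takes $O(\tau B^2\log(\tau B))=O(\tau^2\log n)$ bits and handles all such pairs.

For any other pair $u<v$ in the order selected by Lemma 3, let $u^+$ and $v^-$ be the first and last points of $S$ in $[u,v]$. Route
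$$u\to u^+\rightsquigarrow v^-\to v,$$
omitting trivial steps and using the five-hop scheme in the middle. For each order, the table of $u$ holds its port to $u^+$. The label of $v$ holds the five-hop label of $v^-$ and the port from $v^-$ to $v$. The route is increasing and has at most 7 hops, so its stretch is at most $1+\epsilon$. ∎

## 5. Lower bounds: common setup

### The instance

Let $n=2^L$ and $\beta=2t+3$. Take the points $\sum_{l=1}^L a_l\beta^l$ with digits $a_l\in\{0,1\}$. The *level-$i$ cluster* $C_i(v)$ consists of the $2^i$ points that agree with $v$ in all digits above $i$. Its diameter is at most $2\beta^i$, and its distance to the other points is at least $(\beta-2)\beta^i>2t\beta^i$. Hence:

> A route between two points of a cluster stays in that cluster.

For other values of $n$, add points very far away and give the edges to them the last port numbers. They play no role below. All asymptotic statements are uniform in $t$ and in the scheme.

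Fix an overlay $H$ and a scheme with at most 3 hops whose tables and labels are padded to $b$ bits. We allow the next port to be any fixed function of the source, the destination, the destination's label, and the entire history of the packet. The history consists of the visited vertices, their tables, and the port numbers at both ends of the traversed edges. This subsumes arbitrary headers. We extend the function to return a legal port on every input, and stop a route when it first reaches its destination.

Choose the port numberings $\pi_w:\{1,\dots,\deg w\}\to N_H(w)$ independently and uniformly. For each $\pi=(\pi_w)$, fix valid tables $T_w$ and labels $\ell_w$. These are now functions of $\pi$.

Put $D=n^{1/16}$. Let $\operatorname{Low}(v)$ be the set of neighbours of $v$ with degree less than $2D$. It does not depend on $\pi$, and every vertex lies in fewer than $2D$ of these sets.

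### The last hop

**Lemma 6.** Suppose $b\ge L$, and let $(u,v)$ have any distribution independent of $\pi$. There are sets $Y(v)\ni v$, depending only on $\pi$, with
$$\sum_v|Y(v)|\le c_1nb/L$$
for an absolute constant $c_1\ge 1$, such that the following holds with probability at least $0.99$. Either $u=v$, or the penultimate vertex of the route lies in $Y(v)\cup\operatorname{Low}(v)$.

*Proof.* Route $M=\lceil10^4nb/L\rceil$ independent requests in sequence. An edge becomes *exposed* when it is traversed. A hop is a *surprise* if it uses an unexposed edge, leaves a vertex with at least $D$ unexposed edges, and reaches the current destination.

Fix the requests, and fix arbitrary strings as tables and labels. Simulate each route for at most three hops, revealing both port numbers of every traversed edge. Given the past, an unexposed port leads to a uniform neighbour across an unexposed edge. So each hop is a surprise with conditional probability at most $1/D$.

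Take a union bound over the $2^{2nb}$ choices of strings. With the actual tables and labels, the probability of at least $M/200$ surprises is at most
$$2^{2nb}\,2^{3M}D^{-M/200}\le2^{ML/5000+3M-ML/3200}=o(1).$$
The expected number of surprises is thus at most $M/100$. We can therefore fix an index $r$ and the first $r-1$ requests so that request $r$ causes a surprise with probability at most $0.01$.

Let $G$ be the graph exposed by these fixed requests. It has at most $3M$ edges. Let $Y(v)$ consist of $v$, its $G$-neighbours, and its $H$-neighbours $y$ with $\deg_Gy\ge\frac14\deg_Hy$. The total size of these sets is at most $n+6M+24M$.

Suppose the penultimate vertex $y$ lies outside $Y(v)\cup\operatorname{Low}(v)$. Just before the last hop, $yv$ is unexposed, and $y$ has at least $\frac34\deg_Hy-2\ge D$ unexposed edges. So that hop is a surprise. ∎

### A random request

For an integer $g$ to be chosen, let $I$ be the set of multiples of $g$ in $[3L/4,L]$, and put $h=|I|$. We will obtain a contradiction from
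$$b=\lfloor\eta hL\rfloor,\qquad\eta=10^{-4}/c_1. \tag{4}$$
We use $g=10$ for two hops and $g=\lceil12\log L\rceil$ for three. Since $h=\Theta(L/g)$, this proves Theorem 2. In both cases $L\le b\le L^2$.

Choose $i\in I$ and $v$ independently and uniformly. Then choose a source $u\in C_i(v)$, independently of $\pi$, by a rule specified below. Apply Lemma 6 to this distribution.

Call $v$ *typical* if $|Y(v)|\le h/100$ and $|\operatorname{Low}(v)|\le200D$. By Markov's inequality, this has probability at least $0.98$. The sets $C_i(v)\setminus C_{i-g}(v)$, for $i\in I$, are disjoint. For typical $v$, at most a $0.01$ fraction of them meet $Y(v)$. Since the route stays in $C_i(v)$, the following event has probability at least $0.96$:

> **(P)** The vertex $v$ is typical. If $u\ne v$, the penultimate vertex lies in $\operatorname{Low}(v)\cup\bigl(Y(v)\cap C_{i-g}(v)\bigr)$.

## 6. Two hops

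Take $g=10$. Each cluster of level $\lceil L/2\rceil$ induces a graph of diameter at most 2, so it has a vertex of degree at least $n^{1/4}/2$. Let $U$ contain one such vertex from each of these clusters. Choose $u$ uniformly in $U\cap C_i(v)$, a set of size at least $n^{1/4}/2$.

The probability that $u\in C_{i-g}(v)$ is $2^{-10}$. For typical $v$, only $O(D^2)=O(n^{1/8})$ vertices belong to $\operatorname{Low}(v)$ or are adjacent to it. By (P), the request is therefore *good* with probability at least $0.9$, in the following sense:

- $v$ is typical and $u\notin C_{i-g}(v)$;
- the first hop leads into $Y(v)\cap C_{i-g}(v)$.

The first hop of a good request ends in $C_i(u)\setminus C_{i-g}(u)$. So good requests from one source at different levels use different ports.

By averaging, fix a destination $v_C\in C$ for each cluster $C$ with level in $I$ so that, in expectation, at least a $0.9$ fraction of the requests
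$$(i,u,v_{C_i(u)}),\qquad i\in I,\ u\in U,$$
are good. With probability at least $0.8$, at least half of them are good. There are at most $2n^{1/4}$ destinations, whereas $|U|\ge\sqrt n/2$.

We now bound this probability from above. Guess the tables of $U$, the labels of the destinations, the sets $Y(v_C)$ of the typical destinations, and the set of good requests. The number of guesses is at most
$$2^{|U|(b+h)+O(n^{1/4}L^2)}=2^{|U|(b+h+o(1))}.$$

A guess that can be correct specifies at least $|U|h/2$ distinct ports at vertices of $U$. Each must lead into a prescribed set of at most $h$ vertices. Reveal these ports one at a time. Each succeeds with conditional probability at most $h/(n^{1/4}/2-h)\le n^{-1/5}$. Hence
$$0.8\le2^{|U|(b+h+o(1)-hL/10)},$$
which contradicts (4). ∎

## 7. Three hops

Take $g=\lceil12\log L\rceil$ and $Q=2^g$, so that $L^{12}\le Q\le 2L^{12}$. Choose $u$ uniformly in $C=C_i(v)$. Given $C$, the vertices $u,v$ are independent and uniform in $C$.

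Define $Z(v)=C_{i-g}(v)\cup\operatorname{Low}(v)$, suppressing $i$ in the notation. This set does not depend on $\pi$. For each cluster $C$ of level $i$ and each vertex $y$,
$$\Pr_{v\in C}[y\in Z(v)]\le\frac1Q+\frac{2D}{|C|}\le\frac2Q. \tag{5}$$

Let $x(u,v)$ and $y(u,v)$ be the first and second vertices after $u$ on the route. An event that mentions a nonexistent vertex is false.

By (5), $u\notin Z(v)$ with probability $1-o(1)$. If (P) also holds, the route has two or three hops, and $y(u,v)$ is either $v$ or the penultimate vertex. So with probability at least $0.95$,
$$v\text{ is typical and }\ y(u,v)\in Z(v)\cap\bigl(Y(v)\cup\operatorname{Low}(v)\bigr). \tag{6}$$

We first show that such routes almost always pass through a few hubs. We then show that $(\ell_v,Y(v))$ must supply $\Omega(L)$ new bits about these hubs at most levels.

### 7.1 The first hop goes to a hub

**Lemma 7.** Let $\varphi$ be a uniform bijection between two sets of size $\Delta$. Suppose $a_{p,y}\ge0$ and $\sum_pa_{p,y}\le1$ for every $y$. Then
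$$\mathbb E\,2^{\sum_pa_{p,\varphi(p)}}\le e.$$

*Proof.* Use $2^a\le1+a$ on $[0,1]$ and expand $\prod_y(1+a_{\varphi^{-1}(y),y})$. The term for a given set of $r$ values of $y$ has expectation at most $(\Delta-r)!/\Delta!$. The total is at most $\sum_r1/r!\le e$. ∎

For a cluster $C$ with level in $I$, define its set of *hubs* by
$$E_C=\Bigl\{x:\Pr_{u,v\in C}[x(u,v)=x]\ge L^{-8}\Bigr\}.$$
This set depends on $\pi$. It lies in $C$ and has at most $L^8$ members. Each member has degree at least $|C|/L^8\ge\sqrt n$.

**Lemma 8.** Uniformly in $C$,
$$\Pr_{\pi;\,u,v\in C}\bigl[x(u,v)\notin E_C\text{ and }y(u,v)\in Z(v)\bigr]=o(1).$$

*Proof.* Put $N=|C|$. Sample $v_1,\dots,v_Q\in C$ independently and uniformly, independently of $\pi$. It suffices to show that, with probability $1-o(1)$, the event holds for only an $o(1)$ fraction of the $NQ$ requests $(u,v_j)$.

By the Chernoff bound, a sum of independent $[0,1]$-variables with total mean at most $s/6$ reaches $s$ with probability at most $2^{-s}$. By (5), the definition of $E_C$, and a union bound over vertices, both of the following hold with probability $1-o(1)$:

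- **(i)** Every vertex lies in at most $2L$ of the sets $Z(v_j)$.
- **(ii)** Every $x\notin E_C$ is the first hop of at most a $6L^{-8}$ fraction of the requests.

Condition (i) does not involve $\pi$. For the next two steps, fix any sample satisfying (i), and put $\theta=Q/L^4\ge L^8$.

*Step 1: few vertices can serve many destinations.* Fix arbitrary strings $\Lambda$ as the labels of $v_1,\dots,v_Q$. A *context* $c$ at $x\in C$ consists of a source, a table for that source, a table for $x$, and an incoming port at $x$. There are at most $n^22^{2b}$ contexts.

Together with $\Lambda$, a context determines the port $p_j$ by which a packet for $v_j$ leaves $x$ if its first hop goes to $x$. Put
$$F(x,c)=\{j:\pi_x(p_j)\in Z(v_j)\}.$$
Call $x$ *exceptional* if $|F(x,c)|>\theta$ for some $c$. For fixed $\Lambda$, this depends only on $\pi_x$.

By (i), Lemma 7 applies to $a_{p,y}=|\{j:p_j=p,\ y\in Z(v_j)\}|/(2L)$. Markov's inequality and a union bound over contexts give
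$$\Pr[x\text{ is exceptional}]\le n^22^{2b}\,e\,2^{-\theta/(2L)}\le\frac{2^{-\theta/(3L)}}n.$$
By independence, the probability of at least $6L^7$ exceptional vertices is at most $2^{-2L^6\theta}=2^{-2QL^2}$. There are at most $2^{Qb}\le2^{QL^2}$ choices of $\Lambda$. Thus, with probability $1-o(1)$, fewer than $6L^7$ vertices are exceptional for the actual labels.

*Step 2: the other vertices serve few requests.* Fix $\Lambda$ and arbitrary strings as the tables of all vertices of $C$. Since $Q\le N$, there are at most $2^{2Nb}$ choices. Let $V\subseteq C$ be one of the $2L$ sets obtained by prescribing one digit. Condition on all $\pi_x$ with $x\notin V$.

For $u\in V$ and a neighbour $x\in C\setminus V$, the context $c(u,x)$ of a packet arriving from $u$ is now fixed. So are $F(x,c(u,x))$ and whether $x$ is exceptional. If $x$ is not exceptional, put
$$a^u_{p,x}=\frac1\theta\,\bigl|\{j\in F(x,c(u,x)):u\text{ uses port }p\text{ for }v_j\}\bigr|.$$
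For all other neighbours $x$ of $u$, put $a^u_{p,x}=0$.

Lemma 7 applies independently at each $u\in V$. Hence $\Sigma=\sum_{u\in V}\sum_pa^u_{p,\pi_u(p)}$ satisfies $\mathbb E\,2^\Sigma\le e^N$. The probability that $\Sigma>3Nb$ for some $V$ and some choice of strings is at most
$$2L\cdot2^{2Nb}\,e^N2^{-3Nb}=o(1).$$

Consider a request whose first hop $x$ is not exceptional and whose second hop lands in $Z(v_j)$. Since $x\in C$ and $x\ne u$, some $V$ contains $u$ but not $x$. The request contributes $1/\theta$ to the sum $\Sigma$ for that $V$ and the actual strings. So with probability $1-o(1)$, the number of these requests is at most $2L\cdot3Nb\theta\le6NQ/L$.

Finally, by (ii) and Step 1, exceptional vertices outside $E_C$ are the first hop of at most a $36/L$ fraction of the requests. The total fraction is at most $42/L$. ∎

Since $|E_C|\le L^8$, the set $E_C$ meets $C_{i-g}(v)$ with probability at most $L^8/Q=o(1)$. Call a request *good* if it satisfies (6) and
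$$x(u,v)\in E_C\setminus C_{i-g}(v).$$
By Lemma 8, a random request is good with probability at least $0.9$. By averaging, fix a source $u_C\in C$ for every cluster $C$ with level in $I$ so that this remains true when $u=u_C$. The remaining randomness is $(\pi,i,v)$.

### 7.2 Few hub ports are predictable

Let $A_C$ record the set $E_C$, the tables of $E_C\cup\{u_C\}$, and the port numbers at both ends of all edges between $u_C$ and $E_C$. This takes $O(L^{10})$ bits.

Given $v$ and its label, $A_C$ determines whether the packet from $u_C$ first goes to a hub in $E_C$. If it does, $A_C$ also determines that hub and the port by which the packet leaves it.

Let $\mathcal F_C$ be the $\sigma$-field generated by

- all $\pi_z$ with $z\notin C$, and
- the records $A_{C'}$ of all clusters $C'\supseteq C$ with level in $I$.

These records take $s=O(L^{11})$ bits in total.

Consider triples $(x,p,y)$ with $x\in C$ and $\deg x\ge\sqrt n$. Such a triple is *true* if $\pi_x(p)=y$. It is *predictable* for $C$ if
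$$\Pr[\pi_x(p)=y\mid\mathcal F_C]\ge n^{-1/4}.$$
The next lemma is in the spirit of presampling for random oracles with advice [Unr07].

**Lemma 9.** The expected number of true predictable triples is at most $2s$.

*Proof.* Condition throughout on the numberings outside $C$. Those inside $C$ remain independent and uniform.

Fix a value $\sigma$ of the records, with probability $p_\sigma>0$, and let $\mathcal P$ be its set of predictable triples. Let $\nu$ count the true triples in this fixed set, and put $\bar\nu=\mathbb E[\nu\mid\sigma]$. By definition, $\bar\nu\ge|\mathcal P|n^{-1/4}$.

At a vertex of degree $\Delta$, any $r\le\Delta$ distinct triples are all true with probability at most $(\Delta-r)!/\Delta!\le(e/\Delta)^r$. So, without conditioning on $\sigma$,
$$\mathbb E\,2^\nu=\sum_{\mathcal A\subseteq\mathcal P}\Pr[\text{all triples of }\mathcal A\text{ are true}]\le(1+e/\sqrt n)^{|\mathcal P|}.$$
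Jensen's inequality gives $2^{\bar\nu}\le\mathbb E[2^\nu\mid\sigma]\le\mathbb E[2^\nu]/p_\sigma$. Therefore
$$\bar\nu\le\log\frac1{p_\sigma}+\frac{4|\mathcal P|}{\sqrt n}\le\log\frac1{p_\sigma}+\frac{\bar\nu}2.$$
Average over $\sigma$, whose entropy is at most $s$. ∎

The set of true predictable triples depends on $C$ and $\pi$, but not on the choice of $v\in C$. By (5) and Lemma 9, the probability that one of them has its endpoint $y$ in $Z(v)$ is at most $4s/Q=o(1)$.

Call level $i$ *costly for $v$* if the request from $u_{C_i(v)}$ to $v$ is good and the triple of its second hop is not predictable for $C_i(v)$. We have shown that $i$ is costly for $v$ with probability at least $0.8$.

Hence some fixed $v$ has at least $0.8h$ costly levels in expectation. This $v$ satisfies $|\operatorname{Low}(v)|\le200D$, because good requests have typical destinations. Moreover,
$$\Pr[v\text{ has at least }h/2\text{ costly levels}]\ge0.6. \tag{7}$$

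### 7.3 Adding up the levels

For this $v$, fix an arbitrary $b$-bit string $\ell$ and a set $Y$ of at most $h/100$ vertices. Write $C_i=C_i(v)$. For $i\in I$, let $G_i$ be the event that both of the following hold:

- Using $A_{C_i}$ and the label $\ell$, the packet from $u_{C_i}$ to $v$ first goes to some $x\in E_{C_i}\setminus C_{i-g}$ and leaves it by some port $p$.
- The triple $(x,p,\pi_x(p))$ is not predictable for $C_i$, and $\pi_x(p)\in Y\cup\operatorname{Low}(v)$.

The field $\mathcal F_{C_i}$ determines the first condition, the values $x$ and $p$, and which triples are predictable. Hence
$$\Pr[G_i\mid\mathcal F_{C_i}]\le(h+200D)\,n^{-1/4}\le n^{-1/8}.$$

The fields $\mathcal F_{C_i}$ increase as $i$ decreases. Since $x\notin C_{i-g}$, the event $G_i$ is determined by $\mathcal F_{C_{i'}}$ for every $i'<i$ in $I$. So the conditional bounds multiply. At least $h/2$ of the events $G_i$ occur with probability at most $2^hn^{-h/16}$.

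If $v$ has a costly level, then $(\ell_v,Y(v))$ is one of the pairs $(\ell,Y)$ considered above. For that pair, $G_i$ occurs at every costly level. There are at most $2^b(n+1)^{h/100}$ pairs, so (7) gives
$$0.6\le2^{b+h}(n+1)^{h/100}\,n^{-h/16}.$$
Thus $b\ge\left(\frac1{16}-\frac1{100}\right)hL-O(h)$, which contradicts (4). This completes the proof of Theorem 2. ∎
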